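\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Pr}{\mathbb{P}}

\title{Interleaved group products via inner products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=\SL(2,q)$. Gowers and Viola proved that $a_1b_1\cdots a_tb_t$ is
close to uniform on $G$ whenever the tuples $a$ and $b$ are drawn
independently from dense subsets of $G^t$. We give a short proof from first
principles, valid for every $t\ge2$. It writes an inner product over $\F_q$
as an interleaved product, randomizes the factors, and applies the
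Cauchy--Schwarz inequality once. It uses no representation theory, Fourier
analysis, conjugacy classes or algebraic geometry.

The same embedding reduces their $k$-party communication lower bound to the
classical argument for the generalized inner product. For $q>2k^2$ and
$t\ge36\cdot2^k$ the resulting bound is $\Omega(2^{-k}t\log|G|)$.
\end{abstract}

\section{Introduction and our results}

Fix a finite group $G$ and two dense sets $A,B\subseteq G^t$. Draw $a\in A$
and $b\in B$ uniformly and independently, and form the \emph{interleaved
product}
\[a\bullet b=a_1b_1a_2b_2\cdots a_tb_t.\]
We would like this product to take each value with probability close to
$1/|G|$.

Two examples show what can go wrong. If $t=1$ and $B$ is the complement of
$A^{-1}$, the product is never the identity. If $G$ has a non-trivial abelian
quotient $G/N$, then for any $t$ we can take $A=B=\{a:a_1\cdots a_t\in N\}$,
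and the product never leaves $N$. The second example applies to $\SL(2,2)$
and $\SL(2,3)$. The main theorem of Gowers and Viola says that there are no
further obstructions in the groups $\SL(2,q)$. They write the exponent as
$\Omega(t)$, and we prove it with an explicit constant.

\begin{theorem}[{\cite[Theorem 1.5]{GV19}}]\label{t-main}
Let $G=\SL(2,q)$ with $q\ge4$, and let $t\ge2$. Suppose that $a$ and $b$ are
independent and uniform on subsets of $G^t$ of densities $\alpha$ and
$\beta$. Then every $g\in G$ satisfies
\[\bigl|\Pr[a\bullet b=g]-1/|G|\bigr|\le(\alpha\beta)^{-1}|G|^{-t/144}/|G|.\]
\end{theorem}

The proof also handles arbitrary distributions.

\begin{notation}
From now on $G=\SL(2,q)$, and $s$ is the number of non-zero squares in
$\F_q$, so that $s\ge(q-1)/2$. Expectations are over independent uniform
variables, subject to any condition shown. For a real function $f$ we put
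$\|f\|_2=(\sum_xf(x)^2)^{1/2}$ and $\|f\|_{L_2}=(\E_xf(x)^2)^{1/2}$.
\end{notation}

\begin{theorem}\label{t-dist}
Suppose that $a,b\in G^t$ are independent, with distributions $\mu$ and
$\nu$. Then every $g\in G$ satisfies
\[\bigl|\Pr[a\bullet b=g]-1/|G|\bigr|\le8s^{-(t-1)/2}\,|G|^{t-1}\|\mu\|_2\|\nu\|_2.\]
\end{theorem}

For $t=2$ this is \cite[Theorem 1.6]{GV19}.

\paragraph{Earlier proofs.}
Mixing for product sets $A$ and $B$ goes back to Gowers \cite{Gow08}. For
general sets, Gowers and Viola reduce the problem to one about products of
conjugacy classes, which they solve with the Lang--Weil theorem. Viola
\cite{Vio19} simplified the exposition, and Shalev \cite{Sha16} treated all
non-abelian finite simple groups using character estimates.

The simplest previous proof that we know of is due to Derksen and Viola
\cite{DV23}. It is a short calculation built on representation theory. It
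uses Fourier inversion on $G$, Parseval's identity on $G^t$, and the
irreducibility of $\rho^{\otimes t}$ as a representation of $G^t$. To reach
Theorem~\ref{t-main} it also needs the theorem that the non-trivial
irreducible representations of $\SL(2,q)$ have dimension at least $(q-1)/2$.
The proof below needs none of these, and quotes nothing in their place.
Theirs has two advantages that ours lacks: it covers every quasirandom group,
and it gives a better constant in the exponent.

\paragraph{Our approach.}
We compare the probability of $g$ with that of $gu$, where $u$ is an
\emph{elementary matrix}, meaning one of the form
$\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ or
$\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$. Four such steps
lead from any element of $G$ to any other, so it is enough to prove the
following.

\begin{theorem}\label{t-step}
Let $A,B:G^t\to\R$, and put $p(g)=\E_{a\bullet b=g}A(a)B(b)$. Then for every
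$g\in G$ and every elementary matrix $u$,
\[|p(gu)-p(g)|\le2s^{-(t-1)/2}\|A\|_{L_2}\|B\|_{L_2}.\]
\end{theorem}

The gain is that this comparison can be carried out with triangular matrices
alone, where a suitable interleaved product computes an inner product over
$\F_q$. What remains is a variance calculation for pairwise independent
random variables.

The separate ingredients are old. The randomization that lets us work with
triangular matrices is the self-reduction of Babai and Kilian
\cite{Bab87,Kil88}, which Miles and Viola \cite{MV13} use for the same
products. The variance calculation is the one behind the leftover hash lemma
\cite{ILL89}. Computing with products of group elements, and of elementary
matrices in particular, is the idea of \cite{Bar89,BC92}. The conjugation rule
\eqref{e-rules} below also underlies the classical dimension bound $(q-1)/2$.
Passing from elementary matrices to a whole group by bounded generation is
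familiar from Shalom's work on property (T) \cite{Shm99}, and mixing of the
top-right entry of a product in the affine group is studied in \cite{GV22}.
Our contribution is to combine these ideas through the identity
\eqref{e-embed}.

\subsection{Communication complexity}

The question comes from the following problem of Miles and Viola
\cite{MV13}. A $k\times t$ matrix $(a_{ij})$ of elements of $G$ is given to
$k$ parties in the number-on-forehead model, so party $i$ sees every row but
the $i$th. By broadcasting bits, they must tell whether
$\prod_{j=1}^ta_{1j}\cdots a_{kj}$ equals $g$ or $g'$.

Encoding the Boolean generalized inner product by Barrington's theorem gives a
lower bound of $t/2^{O(k)}$ \cite{Bar89,BNS92,MV13}, which does not grow with
$G$. For $t$ large in terms of $k$, Gowers and Viola
\cite[Theorem 1.11]{GV19} obtained $(t\log|G|)/K$ with $K=2^{O(2^k)}$, and
Derksen, Lee and Viola \cite{DLV24} improved this to $K=2^{O(k)}$. Both
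proofs show that repeated convolution makes a certain distribution on
$G^{2^k}$ almost uniform. We can omit that step, because encoding the
generalized inner product over $\F_q$ already supplies the factor $\log|G|$.

\begin{theorem}\label{t-cc}
Let $q\ge4$ and $k\ge2$. Given a $k$-party number-on-forehead protocol that
communicates $c$ bits, let $p(g)$ be its probability of accepting a uniformly
random input with product $g$. The following hold for all $g,g'\in G$.

(1) Let $K=18\cdot8^k$. If $t\ge K$ then $|p(g)-p(g')|\le2^c|G|^{-t/K}$. When
$q>2k^2$, the same is true with $K=36\cdot2^k$.

(2) If $k=2$ and $t\ge2$ then $|p(g)-p(g')|\le2^c|G|^{-t/144}$.
\end{theorem}

We do not revisit the results of \cite{GV19} on conjugacy classes and on
pairwise uniform distributions, since our proofs have no use for them.

\paragraph{Organization.}
In \S\ref{s-reduce} we deduce Theorems \ref{t-main} and \ref{t-dist} from
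Theorem~\ref{t-step}, and in \S\ref{s-step} we prove Theorem~\ref{t-step}.
That completes the proof of the main theorem. The extension to $k$ parties is
in \S\ref{s-cc}.

\section{Reducing Theorems \ref{t-main} and \ref{t-dist} to Theorem \ref{t-step}}
\label{s-reduce}

\begin{fact}\label{f-four}
Every $m\in G$ is a product of at most four elementary matrices.
\end{fact}
\begin{proof}
If the lower-left entry $m_3$ is non-zero then, since $\det m=1$,
\[\begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix}=
\begin{pmatrix}1&(m_1-1)/m_3\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\m_3&1\end{pmatrix}
\begin{pmatrix}1&(m_4-1)/m_3\\0&1\end{pmatrix}.\]
Otherwise $m_1\ne0$, and we first add the top row to the bottom row.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-main} and \ref{t-dist} assuming Theorem \ref{t-step}]
Applying Fact~\ref{f-four} to $g^{-1}g'$, we get for all $g,g'\in G$ that
\begin{equation}\label{e-osc}
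|p(g)-p(g')|\le8s^{-(t-1)/2}\|A\|_{L_2}\|B\|_{L_2}.
\end{equation}
For Theorem~\ref{t-dist}, take $A=|G|^t\mu$ and $B=|G|^t\nu$. Then
$p(g)=|G|\Pr[a\bullet b=g]$ has average $1$, and
$\|A\|_{L_2}\|B\|_{L_2}=|G|^t\|\mu\|_2\|\nu\|_2$. So it suffices to average
\eqref{e-osc} over $g'$.

For Theorem~\ref{t-main}, let $A$ and $B$ be the indicator functions of the
two sets. Since $q\ge4$ we have $s\ge q^{1/3}\ge|G|^{1/9}$, and since $t\ge2$
the bound \eqref{e-osc} is at most $8|G|^{-t/36}$. To remove the $8$, note
that $p(g)$ is the probability of the intersection of two events with
probabilities $\alpha$ and $\beta$. It therefore lies in the interval
$[\max(0,\alpha+\beta-1),\min(\alpha,\beta)]$, whose length is at most $1/2$.
Hence
\begin{equation}\label{e-sets}
|p(g)-p(g')|\le\bigl((1/2)^3\cdot8|G|^{-t/36}\bigr)^{1/4}=|G|^{-t/144}.
\end{equation}
Now use $p(g)=\alpha\beta|G|\Pr[a\bullet b=g]$ and again average over $g'$.
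\end{proof}

\section{$\SL(2,q)$: Proof of Theorem \ref{t-step}}\label{s-step}

We begin with the self-reduction.

\begin{fact}[\cite{Bab87,Kil88}]\label{f-random}
Fix $g,v_1,\dots,v_n\in G$. Put $r_0=g$ and $r_n=1$, and choose
$r=(r_1,\dots,r_{n-1})$ uniformly from $G^{n-1}$. Then
$(r_{i-1}v_ir_i^{-1})_{i\le n}$ is uniform among the $n$-tuples with product
$gv_1\cdots v_n$.
\end{fact}
\begin{proof}
The product telescopes. Each tuple with this product arises from exactly one
$r$, found by solving for $r_1,\dots,r_{n-1}$ in turn.
\end{proof}

Next we write down the embedding. Choose a root $\sqrt\lambda$ of each
non-zero square $\lambda\in\F_q$, with $\sqrt1=1$. The matrices
\[u(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad
h(\lambda)=\begin{pmatrix}\sqrt\lambda&0\\0&1/\sqrt\lambda\end{pmatrix}\]
satisfy
\begin{equation}\label{e-rules}
u(z)u(z')=u(z+z'),\qquad h(\lambda)u(z)h(\lambda)^{-1}=u(\lambda z),\qquad h(1)=1.
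\end{equation}
Let $Y$ be the set of the $s^{t-1}$ vectors $y\in\F_q^t$ such that $y_1=1$
and every $y_j$ is a non-zero square. Write $\ip xy=\sum_jx_jy_j$. For
$x\in\F_q^t$, $y\in Y$ and $w\in\F_q$ define
\begin{align*}
a(x)&=\bigl(u(x_1),\ \dots,\ u(x_{t-1}),\ u(x_t)\bigr),\\
b(y,w)&=\bigl(h(y_1)^{-1}h(y_2),\ \dots,\ h(y_{t-1})^{-1}h(y_t),\ h(y_t)^{-1}u(w)\bigr).
\end{align*}
Inserting $h(y_1)=1$ at the front of their interleaved product, we find that
\begin{equation}\label{e-embed}
a(x)\bullet b(y,w)=\Bigl(\prod_{j=1}^th(y_j)u(x_j)h(y_j)^{-1}\Bigr)u(w)=u(\ip xy+w).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t-step}]
We treat $u=u(z)$. The lower triangular case is identical, because
\eqref{e-rules} remains true when each $u(z)$ is transposed and each
$h(\lambda)$ is inverted.

Apply Fact~\ref{f-random} to the $2t$ factors of $a(x)\bullet b(y,w)$. Each
factor is randomized separately, so we obtain a tuple $a_r(x)$ that depends
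only on $r,x$ and a tuple $b_r(y,w)$ that depends only on $r,y,w$. For fixed
$x,y,w$ and random $r$, this pair is a uniform solution of
$a\bullet b=g\,u(\ip xy+w)$. In particular, each of the two tuples is uniform
on $G^t$. So if we set
\[D_y=D_y(r,x)=B\bigl(b_r(y,z-\ip xy)\bigr)-B\bigl(b_r(y,-\ip xy)\bigr),\]
then for every $y\in Y$ we have
\[p(gu(z))-p(g)=\E_{r,x}A(a_r(x))D_y\qquad\text{and}\qquad
\E_{r,x}D_y^2\le4\|B\|_{L_2}^2.\]

Now fix $r$ and let $x$ be random. Then $D_y$ is a function of $\ip xy$. Its
mean is zero, since $z-\ip xy$ and $-\ip xy$ are both uniform on $\F_q$.
Distinct $y,y'\in Y$ are linearly independent, as both begin with $1$, so
$\ip xy$ and $\ip x{y'}$ are independent random variables. Hence
$\E_xD_yD_{y'}=0$.

Averaging over $y\in Y$ and using Cauchy--Schwarz, we conclude that
\[|p(gu(z))-p(g)|^2\le\|A\|_{L_2}^2\,\E_{r,x}(\E_yD_y)^2
=\frac{\|A\|_{L_2}^2}{|Y|}\,\E_y\E_{r,x}D_y^2
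\le\frac{4\|A\|_{L_2}^2\|B\|_{L_2}^2}{s^{t-1}}.\qedhere\]
\end{proof}

\section{Communication complexity lower bound}\label{s-cc}

Here we prove Theorem~\ref{t-cc}. By averaging over its coins, we may take
the protocol to be deterministic. Its output $P$ is then a sum of at most
$2^c$ \emph{cylinder intersections}, that is, products $f_1\cdots f_k$ of
$\{0,1\}$-valued functions in which $f_i$ does not depend on the $i$th
argument. Indeed, there is one product for each accepting transcript, with
$f_i$ checking the messages of party $i$. For $k=2$ these products have the
form $A(a)B(b)$, so part (2) follows from \eqref{e-sets}.

For part (1) we use the generalized inner product
\[\Lambda=\Lambda(x,y_2,\dots,y_k)=\sum_{j=1}^tx_jy_{2j}\cdots y_{kj}\]
of a vector $x\in\F_q^t$ and vectors $y_2,\dots,y_k\in Y$. The next lemma and
its proof are those of Babai, Nisan and Szegedy \cite{BNS92}, transferred to
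this domain.

\begin{lemma}\label{l-bns}
Let $\chi$ be a non-trivial additive character of $\F_q$, let
$f_1\cdots f_k$ be a cylinder intersection on $\F_q^t\times Y^{k-1}$, and let
$\delta=1-(1-1/s)^{k-1}$. Then
\[|\E\,\chi(\Lambda)f_1\cdots f_k|\le\eta:=\delta^{(t-1)/2^{k-1}}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t-cc}(1) assuming Lemma \ref{l-bns}]
Put $y_{i,t+1}=1$, and consider the input with entries
\[a_{1j}=u(x_j),\qquad a_{ij}=h(y_{ij})^{-1}h(y_{i,j+1})\quad(2\le i\le k).\]
Let $H_j=h(y_{2j})\cdots h(y_{kj})$, so that $H_1=H_{t+1}=1$. Diagonal
matrices commute, so column $j$ has product $u(x_j)H_j^{-1}H_{j+1}$. The
whole product is therefore $\prod_jH_ju(x_j)H_j^{-1}=u(\Lambda)$.

Randomize the $kt$ factors as in Fact~\ref{f-random}, and let
$P_r(x,y_2,\dots,y_k)$ be the output of the protocol on the result. Then
$\E_rP_r=p(gu(\Lambda))$. For fixed $r$, row $i$ depends only on the $i$th
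argument, so $P_r$ is again a sum of at most $2^c$ cylinder intersections.
Moreover $\Lambda$ is uniform on $\F_q$, because $x_1$ has coefficient $1$.
Thus for every non-trivial $\chi$,
\[|\E_z\,p(gu(z))\chi(z)|=|\E_r\E_{x,y_2,\dots,y_k}P_r\,\chi(\Lambda)|\le2^c\eta.\]
Fourier inversion on $\F_q$ gives $|p(gu(z))-p(g)|\le2q\cdot2^c\eta$. As
before, the same holds for lower triangular elementary matrices. By
Fact~\ref{f-four}, and since $8q\le q^3-q=|G|$,
\[|p(g)-p(g')|\le8q\cdot2^c\eta\le2^c|G|\eta.\]

As $t\ge K$, it is now enough to check that $\eta\le|G|^{-2t/K}$. We have
$\eta\le\delta^{t/2^k}$ and $s\ge|G|^{1/9}$. If $s\ge k^2$, which is the case
when $q>2k^2$, then $\delta\le k/s\le s^{-1/2}$, and any $K\ge36\cdot2^k$
will do. Otherwise $2\le s<k^2$, so $\ln s\le2^k$ and
\[\delta\le1-2^{-k}\le e^{-1/2^k}\le s^{-1/4^k}.\]
In this case $K=18\cdot8^k$ will do.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-bns}]
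Since $f_k$ does not depend on $y_k$, Cauchy--Schwarz gives
\begin{align*}
|\E\,\chi(\Lambda)f_1\cdots f_k|^2
&\le\E\,\bigl|\E_{y_k}\chi(\Lambda)f_1\cdots f_{k-1}\bigr|^2\\
&=\E\,\chi\bigl(\Lambda(x,y_2,\dots,y_{k-1},y_k-y_k')\bigr)f_1'\cdots f_{k-1}'.
\end{align*}
Here $y_k'$ is an independent copy of $y_k$, and $f_i'$ is the product of the
values of $f_i$ at $y_k$ and at $y_k'$. Each $f_i'$ is still $\{0,1\}$-valued
and does not depend on the $i$th argument. Repeating the step for
$y_{k-1},\dots,y_2$ yields
\[|\E\,\chi(\Lambda)f_1\cdots f_k|^{2^{k-1}}\le
\E\,\chi\bigl(\Lambda(x,y_2-y_2',\dots,y_k-y_k')\bigr)F,\]
where $F$ is $\{0,1\}$-valued and does not depend on $x$. The average over
$x$ is zero unless $\prod_{i=2}^k(y_{ij}-y_{ij}')=0$ for every $j$. For
$j=2,\dots,t$ these are independent events of probability $\delta$, so the
right-hand side is at most $\delta^{t-1}$.
\end{proof}

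\end{document}
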